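\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Squares in recurrence sequences]{Bounds on the number of squares in recurrence sequences with arbitrary initial terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voutier proved that the binary recurrence sequences attached to $X^2-dY^2=N$
contain at most three distinct squares if $y_0=1$ and $-N$ is a square. We give
explicit bounds without these two hypotheses. If $y_0=b^2$ and $-N$ is a square,
there are at most $3+19\sqrt{\log b/\log\varepsilon}$ distinct squares, where
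$\varepsilon$ is the unit defining the sequence. For every $N$, of either sign,
there are at most $\omega+24\omega^{2/3}+10$, where $\omega$ is the number of
prime factors of $N$. The second bound does not depend on $b$, $d$ or $\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The solutions of a generalised Pell equation $X^2-dY^2=N$ lie in finitely many
binary recurrence sequences. Counting the squares in one of them amounts to
counting the solutions of $X^2-dY^4=N$ in one class.

Congruence methods are effective when there is a unit of odd trace
\cite{Cohn,Sam}. In general, the main tool has been the hypergeometric method
\cite{Akh,CV,V1}. It controls only the squares that are large compared with $N$,
and a sequence may have arbitrarily many terms below that range. Our main purpose
is to count the squares among those terms.

\subsection{Notation}

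We use the notation of \cite{V1}. Fix positive integers $a$, $b$, $d$, $t$, $u$
with $d$ not a square and $t^2-du^2=\pm4$. Put
\[
\alpha=a+b^2\sqrt d,\qquad N_\alpha=a^2-db^4,\qquad \varepsilon=\frac{t+u\sqrt d}{2},
\]
and define rational numbers $x_k$ and $y_k$, for $k\in\bbZ$, by
\[
x_k+y_k\sqrt d=\alpha\varepsilon^{2k}.
\]
By a square we mean the square of a positive integer. Let $S$ be the number of
distinct squares among the $y_k$. As in \cite{V1}, the sequence is indexed so that
$y_0=b^2$ is the least of them. We write $\omega(m)$ for the number of distinct
primes dividing $m$. Note that $\varepsilon\ge(1+\sqrt5)/2$, so
$\varepsilon^{-2}<0.382$.

\subsection{Conjectures and previous results}

Voutier \cite[Conjecture~1.1]{V1} conjectured that $S\le4$ always. He also
conjectured that $S\le3$ if the squarefree part of $|N_\alpha|$ divides twice a
prime, and that $S\le2$ if $|N_\alpha|$ is a square.

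His main theorem \cite[Theorem~1.4]{V1} assumes that $b=1$ and that $-N_\alpha$ is
a square. It gives $S\le3$, and $S\le2$ outside two explicit families. In
\cite{V2}, he proved the conjecture for $b=1$ and $N_\alpha=-2^\ell p^m$ with $p$
prime and $\ell\le4$.

His later papers allow $b>1$. If $-N_\alpha$ is a square, at most two distinct
squares exceed $16.33b^{8/3}N_\alpha^2/\sqrt d$ \cite{V3}. If $N_\alpha<0$, at most
four exceed $16b^4N_\alpha^4/\sqrt d$, a few indices being excluded \cite{V4}.
These results lead to $S\le5$ and $S\le9$ respectively, for certain $b$ (including
$b\le24$ and $b\le3$ respectively) or for $d$ large in terms of $b$ and
$N_\alpha$. Under similar restrictions, $S\le7$ when $-N_\alpha=2^\ell p^m$; see
\cite[\S1.4]{V4}.

Without such restrictions, every term below these thresholds has to be counted as
a possible square. This gives only $S\ll1+\log b/\log\varepsilon$. Counting the
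small squares efficiently is the first problem posed in \cite[\S1.6]{V4}. None of
these theorems covers $N_\alpha>0$.

\subsection{Results}

Our first theorem extends the bound $S\le3$ of \cite{V1} to all $b$.

\begin{theorem}\label{thm:b}
If $-N_\alpha$ is a square, then
\[
S\le3+19\sqrt{\frac{\log b}{\log\varepsilon}}.
\]
For every $N_\alpha<0$, we have $S\le5+17\sqrt{\log b/\log\varepsilon}$.
\end{theorem}

The next theorem applies to every sequence.

\begin{theorem}\label{thm:all}
{\rm(a)} Put $\kappa=\max\left(1,\log|N_\alpha|/(2\log\varepsilon)\right)$. Then
\[
S\le\begin{cases}
3\sqrt\kappa+3&\text{if $N_\alpha>0$,}\\
6\sqrt\kappa+5&\text{if $-N_\alpha$ is a square,}\\
6\sqrt\kappa+6&\text{otherwise.}
\end{cases}
\]

\noindent
{\rm(b)} Put $\omega=\omega(N_\alpha)$. Then $S\le\omega+24\omega^{2/3}+10$.
\end{theorem}

In two situations we obtain small absolute bounds.

\begin{theorem}\label{thm:small}
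{\rm(a)} Suppose that $N_\alpha<0$, and that $b=1$ or $du^2\ge8b^5$. Then $S\le5$,
and $S\le3$ if $-N_\alpha$ is a square.

\noindent
{\rm(b)} Suppose that $|N_\alpha|$ is a power of an odd prime and that $d\ge29$.
Then $S\le3$ if $N_\alpha>0$, $S\le5$ if $-N_\alpha$ is a square, and $S\le6$
otherwise.
\end{theorem}

Part~(b) proves Voutier's conjecture, for all $b$ and $\varepsilon$, when $d\ge29$
and $N_\alpha=p^m$ with $p$ an odd prime and $m$ odd. For large squares, we prove
the following.

\begin{theorem}\label{thm:large}
At most two distinct squares among the $y_k$ satisfy
\[
y_k\ge\max\left(\frac{80|N_\alpha|^{3/2}}{\sqrt d},\ \frac{8N_\alpha^2}{d}\right).
\]
At most one does if $N_\alpha>0$ or if $-N_\alpha$ is a square.
\end{theorem}

These results fall short of the full conjecture. We do not obtain an absolute
bound for all sequences. Nor do we reduce three to two in the exceptional families
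of \cite[Theorem~1.4]{V1}.

\subsection{Our method of proof}

Any two squares in the sequence split the prime factors of $N_\alpha$ into two
sets. These splittings are compatible with one another, so each square has a
vector of signs indexed by those primes. Our gap principle bounds the inner
products of these vectors. In particular, squares of comparable size on the same
side of the sequence make obtuse angles, and this limits their number.

The averaging argument that we then use is Plotkin's \cite{Plo}. Cilleruelo and
C\'ordoba \cite{CC} used an argument of the same kind for lattice points on short
arcs, and Helfgott and Venkatesh \cite{HV} counted integral points on elliptic
curves by their mutual angles. For Theorem~\ref{thm:all}(b), we add a standard
rank bound for nearly orthogonal vectors; see \cite{Alon}.

For large squares, we follow \cite{V1}, and through it Siegel \cite{Sie} and
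Evertse \cite{Eve}, with two changes. We work with the square of the usual linear
form. This is a rational integer for either sign of $N_\alpha$, and it avoids the
factor $f$ of \cite[Proposition~3.1]{V1}. We also treat the first approximation by
a divisibility argument. That step is the subject of the second problem in
\cite[\S1.6]{V4}. No computer calculations are needed.

\subsection{Structure of this article}

Section~\ref{sect:hyp} describes the approximations. Section~\ref{sect:seq}
constructs the sign vectors and proves the gap principle. Large squares are
treated in Section~\ref{sect:large}, and the theorems are proved in
Section~\ref{sect:proofs}. Section~\ref{sect:egs} has two examples.

\section{Approximation via Hypergeometric Functions}\label{sect:hyp}

We write the classical Pad\'e approximations to the fourth root in exponential
form. For $r\ge1$ and $0\le\ell\le r$, put
\[
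c_\ell=\binom{r-1/4}{\ell}\binom{r+1/4}{r-\ell},\qquad \lambda_\ell=2\ell-r+\frac14 .
\]
The $c_\ell$ are positive and their sum is $\binom{2r}{r}$. Define
\[
R_r(\varphi)=\sum_{\ell=0}^r c_\ell\sinh(\lambda_\ell\varphi),\qquad
C_r(\varphi)=\sum_{\ell=0}^r c_\ell\cosh(\lambda_\ell\varphi),
\]
\[
\gamma_r=\frac14\prod_{m=1}^r\left(1-\frac1{16m^2}\right),\quad
B_r=4^{-r}\binom{2r}{r},\quad
I_r=\int_0^1(1-v^2)^r\,dv=\frac1{(2r+1)B_r}.
\]

\begin{lemma}\label{lem:hyp}
{\rm(a)} We have
\[
R_r(\varphi)=\gamma_r\int_0^\varphi(2\cosh\varphi-2\cosh s)^r\cosh(s/4)\,ds .
\]

\noindent
{\rm(b)} For any integers $x$ and $n$, there are integers $p_r$ and $q_r$ such
that, for both choices of $\sqrt n$,
\[
p_r-q_r\sqrt n=\frac12\sum_{\ell=0}^r c_\ell\,(x+4\sqrt n)^\ell(x-4\sqrt n)^{r-\ell}.
\]
We may take $p_1=x$ and $q_1=1$.

\noindent
{\rm(c)} We have $B_r\le1/2$, $\gamma_rI_r\le5/32$ and $B_r/(4\gamma_rI_r)<0.837$.
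\end{lemma}

\begin{proof}
(a) The integral equals
$\frac12\int_{-\varphi}^{\varphi}(2\cosh\varphi-2\cosh s)^re^{s/4}\,ds$. On
expanding, we see that it is a linear combination of the $2r+2$ functions
$e^{\lambda\varphi}$ with $\lambda=\pm\lambda_\ell$. Its Taylor series begins with
$I_r\varphi^{2r+1}$. Up to a scalar, only one such combination vanishes to order
$2r+1$, namely
\[
\sum_\lambda\frac{e^{\lambda\varphi}}{\prod_{\lambda'\ne\lambda}(\lambda-\lambda')}
=\frac{\varphi^{2r+1}}{(2r+1)!}+\cdots .
\]
For $\lambda=\pm\lambda_\ell$, the denominator is
\[
\pm2^{2r-1}\ell!\,(r-\ell)!\prod_{m=1}^{\ell}\left(m+\tfrac14\right)
\prod_{m=1}^{r-\ell}\left(m-\tfrac14\right)=\pm\frac{2^{2r+1}r!^2\gamma_r}{c_\ell}.
\]
So this combination is $R_r(\varphi)/(4^rr!^2\gamma_r)$. Since
$I_r=4^rr!^2/(2r+1)!$, the identity follows.

(b) Put $\xi_\pm=x\pm4\sqrt n$. The sum is the coefficient of $Z^r$ in
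$(1+\xi_+Z)^{r-1/4}(1+\xi_-Z)^{r+1/4}$. Writing
$1+\xi_+Z=(1+\xi_-Z)+8\sqrt n\,Z$, we find that it equals
\[
\sum_{\ell=0}^r8^\ell\binom{r-1/4}{\ell}\binom{2r-\ell}{r}(\sqrt n)^\ell\,\xi_-^{r-\ell}.
\]
Here $\binom{2r}{r}$ is even, and $8^\ell\binom{r-1/4}{\ell}$ is an even integer
for $\ell\ge1$.

(c) The sequences $B_r$, $\gamma_rI_r$ and $B_r/I_r=(2r+1)B_r^2$ are decreasing.
Their first terms are $1/2$, $5/32$ and $3/4$. Also
$4\gamma_r>1-\pi^2/96>0.897$.
\end{proof}

\section{Lemmas about $(x_k)$ and $(y_k)$}\label{sect:seq}

Let $\cK$ be the set of $k$ for which $y_k$ is a square. It has two \emph{sides},
given by $x_k\ge0$ and $x_k<0$. The second is empty if $N_\alpha>0$. Let $\sigma$
be the sign of $N_\alpha$, and let $N_\varepsilon$ be the norm of $\varepsilon$.
For $k\in\cK$, put
\[
E_k=\frac{|x_k|+y_k\sqrt d}{\sqrt{|N_\alpha|}}\ge1,\qquad
v_k=\begin{cases}\varepsilon^k&\text{if $x_k\ge0$,}\\
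(N_\varepsilon\varepsilon)^k&\text{if $x_k<0$.}\end{cases}
\]
Then
\begin{equation}\label{eq:E}
2|x_k|=\sqrt{|N_\alpha|}\,(E_k+\sigma/E_k),\qquad
2y_k\sqrt d=\sqrt{|N_\alpha|}\,(E_k-\sigma/E_k).
\end{equation}
In particular, $y_k$ is a strictly increasing function of $E_k$.

\subsection{Removing common factors}

Put $D=d$ if $4\mid d$, or if $d\equiv1\pmod4$ and $a\equiv b\pmod2$. Otherwise
put $D=4d$. Thus $D\ge5$. Let $\cO=\bbZ[(D+\sqrt D)/2]$.

For $v=(r+s\sqrt d)/2$, the coefficient of $\sqrt d$ in $\alpha v^2$ is
\[
Q_0(v)=\frac{b^2(r^2+ds^2)+2ars}{4}.
\]
This is an integer for all $v\in\cO$. A power of $\varepsilon$ can lie outside
$\cO$ only if $d\equiv1\pmod4$, $a\not\equiv b\pmod2$ and its $r$ and $s$ are odd.
The value of $Q_0$ is then not an integer. Hence $v_k$ is a unit of $\cO$ for
every $k\in\cK$.

Let $g$ be the greatest common divisor of the values of $Q_0$ on $\cO$. Then
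$Q=Q_0/g$ is a primitive integral quadratic form on $\cO$. Put
$\beta=\alpha\sqrt{D/d}/g$, let $M$ be the norm of $\beta$, and write
\[
\beta v_k^2=X_k+Y_k\sqrt D,\qquad\text{so that}\quad Y_k=Q(v_k)=y_k/g .
\]
The bilinear form of $Q$ is $Q(v+v')-Q(v)-Q(v')=\Tr(\beta vv'/\sqrt D)$.

\begin{lemma}\label{lem:prim}
Let $k\in\cK$. Then $X_k\in\bbZ$ and $M$ is the discriminant of $Q$. No odd prime
divides both $M$ and $Y_k$. If $8\mid M$, then $Y_k$ is odd.
\end{lemma}

\begin{proof}
In the basis $v_k$, $v_k(D+\sqrt D)/2$ of $\cO$, the coefficients of $Q$ are
\[
Y_k,\qquad A=X_k+DY_k,\qquad A'=\frac{DA}{2}-\frac{D(D-1)}{4}Y_k .
\]
They are coprime integers, and $A^2-4Y_kA'=X_k^2-DY_k^2=M$. An odd prime dividing
$M$ and $Y_k$ would divide $A$ and $A'$. If $8\mid M$ and $Y_k$ were even, then we
would have $4\mid A$ and $2\mid A'$.
\end{proof}

Put $h=2$ if $M$ is even and $h=1$ otherwise, and put $n=M/h^2\in\bbZ$. Then
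$N_\alpha/n=(gh)^2d/D$. If $D=4d$ and $g$ is odd, then $M=4N_\alpha/g^2$ is even.
So in every case
\begin{equation}\label{eq:n}
\text{$N_\alpha/n$ is the square of an integer,}\qquad |n|\le|N_\alpha|,\qquad D\ge d .
\end{equation}

\subsection{Sign vectors}

For $i,j\in\cK$, define
\[
P_{ij}=\frac1h\Tr\left(\frac{\beta v_iv_j}{\sqrt D}\right),\qquad
W_{ij}=\frac{2\sqrt{Y_iY_j}}{h},\qquad
\frac{v_i}{v_j}=\frac{t_{ij}+u_{ij}\sqrt D}{2}.
\]
The numbers $P_{ij}$, $W_{ij}$, $t_{ij}$ and $u_{ij}$ are integers. For $P_{ij}$,
note that the bilinear form of $Q$ takes even values when $M$ is even. For
$W_{ij}$, note that the integer $Y_iY_j=y_iy_j/g^2$ is a rational square.

Expressing $v_i$ and $v_j$ in terms of $v_k$ gives
\[
hP_{ik}=t_{ik}Y_k+u_{ik}X_k,\qquad
2hP_{ij}=(t_{ik}t_{jk}+Du_{ik}u_{jk})Y_k+(t_{ik}u_{jk}+t_{jk}u_{ik})X_k .
\]
It follows that
\begin{equation}\label{eq:minor}
P_{ik}P_{jk}-W_{kk}P_{ij}=nu_{ik}u_{jk},\qquad\text{and in particular}\quad
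P_{ij}^2-W_{ij}^2=nu_{ij}^2 .
\end{equation}
We also have $W_{ik}W_{jk}=W_{kk}W_{ij}$.

\begin{proposition}\label{prop:sign}
There are vectors $\bs_k\in\mathbb R^{\omega(n)}$, for $k\in\cK$, with the following
properties. They have a common squared length $\Lambda_0$, where $e^{\Lambda_0}$ is
an integer and $|n|/4\le e^{\Lambda_0}\le|n|$. For $i\ne j$,
\begin{equation}\label{eq:sign}
(W_{ij}\mp P_{ij})^2\ge|n|\exp\left(\pm\langle\bs_i,\bs_j\rangle\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $p$ be a prime with $p^f\parallel n$, where $f\ge1$.

Suppose that $p$ is odd. By Lemma~\ref{lem:prim}, $p$ divides no $W_{ij}$. By
\eqref{eq:minor}, there are signs $s_k(p)$ with
$P_{k0}\equiv s_k(p)W_{k0}\pmod{p^f}$. The first identity in \eqref{eq:minor}, with
$k=0$, now gives
\[
P_{ij}\equiv s_i(p)s_j(p)W_{ij}\pmod{p^f}.
\]
In this case, put $f_p=f$.

Suppose that $p=2$. Then $8\mid M$, so all the $W_{ij}$ and $P_{ij}$ are odd, and
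$W_{ij}\pm P_{ij}$ are both even. If $f\ge3$, the argument above works modulo
$2^{f-1}$, and we put $f_2=f-2$. If $f\le2$, we put $f_2=0$ and $s_k(2)=1$.

In every case, the exponent of $p$ in $W_{ij}\mp P_{ij}$ is at least
$\left(f\pm f_ps_i(p)s_j(p)\right)/2$. These two integers are non-zero for
$i\ne j$, since $u_{ij}\ne0$. So we can take
$\bs_k=\bigl(s_k(p)\sqrt{f_p\log p}\,\bigr)_{p\mid n}$.
\end{proof}

\subsection{Gap principle}

We call $i,j\in\cK$ \emph{linked} if they lie on the same side, or if $-N_\alpha$
is a square.

\begin{lemma}\label{lem:gap}
Let $i\ne j$ be in $\cK$. Put $\eta_k=1/E_k$ and $G=\sqrt{|n|E_iE_j/D}$.

\noindent
{\rm(a)} We have $W_{ij}=G\sqrt{(1-\sigma\eta_i^2)(1-\sigma\eta_j^2)}$ and
\begin{equation}\label{eq:two-sided}
|\langle\bs_i,\bs_j\rangle|<\log(9E_iE_j/D).
\end{equation}

\noindent
{\rm(b)} Suppose that $i$ and $j$ are linked and $E_i<E_j$. There is a sign $\nu$
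such that
\[
P=G(1-\sigma\nu\eta_i\eta_j)\qquad\text{and}\qquad U=\sqrt{|n|}\,G(\eta_i-\nu\eta_j)
\]
are integers. Moreover,
\begin{equation}\label{eq:gap}
E_j>\frac{DE_i^3}{4|n|},\qquad\text{and}\qquad
E_j\ge\frac{4DE_i^3}{|n|(1+E_i/E_j)^4}\quad\text{if $N_\alpha<0$.}
\end{equation}

\noindent
{\rm(c)} If $i$ and $j$ lie on the same side and $E_i<E_j$, then
\begin{equation}\label{eq:one-sided}
\langle\bs_i,\bs_j\rangle<\log\frac{2E_j}{DE_i^3}.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $W_{ij}$ follows from \eqref{eq:E}. We may assume that
$E_i\le E_j$. Put $\nu'=N_\varepsilon^{i+j}$.

The number $e_k=\beta v_k^2/\sqrt{|M|}$ equals $E_k$ if $x_k\ge0$, and $\eta_k$
otherwise. We have $\beta v_iv_j=\pm\sqrt{|M|e_ie_j}$, and this has norm $\nu'M$.
The sign is $+$ if $x_i,x_j\ge0$, and it is $\nu'$ if $x_i,x_j<0$. Also
$|u_{ij}|\sqrt D=\varepsilon^{|i-j|}-\nu'\varepsilon^{-|i-j|}$.

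If $i$ and $j$ lie on the same side, then $\varepsilon^{2|i-j|}=E_j/E_i$, and we
obtain
\begin{equation}\label{eq:same}
P_{ij}=G(1-\sigma\nu'\eta_i\eta_j),\qquad |u_{ij}|\sqrt{|n|}=G(\eta_i-\nu'\eta_j).
\end{equation}
Otherwise, $\sigma=-1$ and $\varepsilon^{2|i-j|}=E_iE_j$, and we obtain
\begin{equation}\label{eq:opp}
|P_{ij}|=G(\eta_i+\nu'\eta_j),\qquad |u_{ij}|\sqrt{|n|}=G(1-\nu'\eta_i\eta_j).
\end{equation}

(a) In both cases,
$\eta_i+\eta_j\le1+\eta_i\eta_j\le1+\varepsilon^{-2}<\sqrt2$ and
$|P_{ij}|\le G(1+\eta_i\eta_j)$. Since $W_{ij}\le G(1+(\eta_i^2+\eta_j^2)/2)$, we
have
\[
W_{ij}+|P_{ij}|\le G\left(2+(\eta_i+\eta_j)^2/2\right)<3G.
\]
Now apply \eqref{eq:sign}.

(b) On the same side, take $\nu=\nu'$ and use \eqref{eq:same}. On opposite sides,
$\sqrt{|n|}$ is an integer by \eqref{eq:n}; take $\nu=-\nu'$ and use
\eqref{eq:opp}.

Write $W=W_{ij}$. We have $P^2-W^2=\sigma G^2(\eta_i-\nu\eta_j)^2\ne0$. If
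$\sigma=-1$, then $W\ge G(1+\eta_i\eta_j)$. So $P+W\ge2G$ and
\[
1\le W-P\le G(\eta_i+\eta_j)^2/2 .
\]
This gives the second inequality in \eqref{eq:gap}. If $\sigma=1$, then
$P>W\ge G(1-\eta_i^2)$. Hence, for either sign,
\begin{equation}\label{eq:PW}
1\le|P-W|\le G\eta_i(\eta_i+\eta_j).
\end{equation}
The right-hand side is less than $2G\eta_i^2$, which gives the first inequality in
\eqref{eq:gap}.

(c) Here $P=P_{ij}$ and $\eta_j\le\varepsilon^{-2}\eta_i$. So \eqref{eq:PW} gives
$(W_{ij}-P_{ij})^2<2|n|E_j/(DE_i^3)$. Now apply \eqref{eq:sign}.
\end{proof}

\section{Proposition~\ref{prop:large} and its proof}\label{sect:large}

We call $k\in\cK$ \emph{large} if
\[
E_k\ge\max\left(80|n|,\ 8|n|^{3/2}/\sqrt D\right),
\]
and \emph{small} otherwise. In particular, $k$ is large if $E_k\ge80|n|^{3/2}$.

\begin{proposition}\label{prop:large}
If $i$ and $j$ are linked and both are large, then $y_i=y_j$.
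\end{proposition}

Suppose instead that $E=E_i<F=E_j$. Put
\[
\rho=8\sqrt{|n|},\qquad F_0=\frac{DE^3}{4|n|},\qquad
F_r=256F_0(E/\rho)^{4r}\quad(r\ge1).
\]
We show by induction that $F\ge F_r$ for every $r\ge0$. This is impossible, as
$E\ge10\rho$. The case $r=0$ is \eqref{eq:gap}. So let $r\ge1$ and assume, for a
contradiction, that
\begin{equation}\label{eq:range}
F_{r-1}\le F<F_r .
\end{equation}

\subsection{Prerequisites}

Take $\nu$, $P$ and $U$ from Lemma~\ref{lem:gap}(b). Put $W=W_{ij}$ and $X=|X_i|$.
Fix $\iota$ with $\iota^2=\sigma$, and let $\sqrt n=\iota\sqrt{|n|}$ and
$\sqrt M=h\sqrt n$. Define
\[
\varphi=2\artanh(\iota/E),\qquad \chi=2\artanh(\nu\iota/F),\qquad \psi=(\varphi-\chi)/4 .
\]
These are real or purely imaginary, and $|\varphi|,|\chi|<0.0251$ since $E\ge80$.
The addition formulas give $W\cosh2\psi=P$ and $W\sqrt n\sinh2\psi=\sigma U$.

Take $p_r$ and $q_r$ from Lemma~\ref{lem:hyp}(b) with $x=4X/h$. Then
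\[
J_r=2W\left(p_r\sinh\psi-q_r\sqrt n\cosh\psi\right)^2
=p_r^2(P-W)+nq_r^2(P+W)-2\sigma p_rq_rU
\]
is a rational integer.

By \eqref{eq:E}, we have $x\pm4\sqrt n=ze^{\pm\varphi}$, where
$z=2\sqrt{|n|}(E-\sigma/E)$. Therefore
\[
p_r\sinh\psi-q_r\sqrt n\cosh\psi
=\frac{z^r}{2}\bigl(R_r(\varphi)\cosh(\chi/4)-C_r(\varphi)\sinh(\chi/4)\bigr).
\]
It follows that $|T_1-T_2|\le\sqrt{|J_r|}\le T_1+T_2$, where
\[
T_1=\sqrt{W/2}\;z^r|R_r(\varphi)\cosh(\chi/4)|,\qquad
T_2=\sqrt{W/2}\;z^r|C_r(\varphi)\sinh(\chi/4)|.
\]

Substituting $\sinh(s/2)=v\sinh(\varphi/2)$ in Lemma~\ref{lem:hyp}(a) gives
\[
R_r(\varphi)=\gamma_r\bigl(2\sinh(\varphi/2)\bigr)^{2r+1}
\int_0^1(1-v^2)^r\frac{\cosh(s/4)}{\cosh(s/2)}\,dv,
\]
and we have $z|2\sinh(\varphi/2)|^2=\rho/E$. Also
$|ze^{\pm\varphi}|\le(1+1/E)^2\rho E/4$, so
\[
z^r|C_r(\varphi)|\le e^{|\varphi|/4}B_r(1.026\rho E)^r\le1.007B_r(1.026\rho E)^r .
\]
Put $V=(4|n|EF/D)^{1/4}$. Each of the numbers
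\[
\frac{\sqrt{2W}}{V},\quad E|\sinh(\varphi/2)|,\quad \frac{\cosh(s/4)}{\cosh(s/2)},\quad
\cosh(\chi/4),\quad 2F|\sinh(\chi/4)|
\]
is real and differs from $1$ by less than $E^{-2}<0.0002$. Hence
\begin{equation}\label{eq:T}
T_1=\theta\gamma_rI_r\frac VE\left(\frac\rho E\right)^r
\ \text{ with }|\theta-1|<0.001,\qquad
T_2\le\frac{B_rV}{4F}(1.04\rho E)^r .
\end{equation}
Finally, since $i$ is large,
\begin{equation}\label{eq:rho}
\rho^4/E^2\le0.64\qquad\text{and}\qquad |n|\rho\le E\sqrt D .
\end{equation}

\subsection{The integer $J_r$ is zero}

From $F<F_r$, we have $V/E<4(E/\rho)^r$. So $T_1<0.63$, by \eqref{eq:T} and
Lemma~\ref{lem:hyp}(c).

From $F\ge F_0(E/\rho)^{4(r-1)}$, we have
$V/F\le(4|n|/D)E^{-2}(\rho/E)^{3(r-1)}$. So, by \eqref{eq:rho},
\[
T_2\le\frac{0.52|n|\rho}{DE}\left(\frac{1.04\rho^4}{E^2}\right)^{r-1}
\le\frac{0.52}{\sqrt D}<0.24 .
\]
Thus $|J_r|<1$. Therefore $J_r=0$ and $T_1=T_2$.

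\subsection{The case $r>1$}

By \eqref{eq:range} and \eqref{eq:rho},
\[
\frac{E^{2r+1}}{F}\le\frac{|n|}{64D}\left(\frac{\rho^4}{E^2}\right)^{r-1}
=\frac{n^2\rho^2}{DE^2}\left(\frac{\rho^4}{E^2}\right)^{r-2}\le0.64^{r-2}.
\]
Now \eqref{eq:T} and Lemma~\ref{lem:hyp}(c) give
$T_2/T_1<0.84\cdot1.04^r\cdot0.64^{r-2}<1$. This contradicts $T_1=T_2$.

\subsection{The case $r=1$}

Here $J_1=0$ says that $\tanh\psi=\sqrt M/(4X)$. By \eqref{eq:E}, we also have
$\tanh\varphi=\sqrt M/X$ and $\tanh\chi=\nu\sqrt M/|X_j|$. We combine
$\chi=\varphi-4\psi$ with the identity
\[
(X+\sqrt M)(4X-\sqrt M)^4=X(256X^4-160X^2M-15M^2)+M(80X^2+M)\sqrt M,
\]
which holds for both choices of $\sqrt M$. This yields
\[
25\nu|X_j|=\frac{25X(256X^4-160X^2M-15M^2)}{M(80X^2+M)}
=\frac{80X^3}{M}-51X-\frac{324XM}{80X^2+M}.
\]

Suppose that a prime $p$ divides the reduced denominator of the last fraction.
Since $X_j\in\bbZ$, it also divides that of $80X^3/M$. Then $p$ divides $M$ to a
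higher power than it divides $80X^2$, and so to a higher power than it divides
$80X^2+M$. This contradicts the choice of $p$.

So the last fraction is a non-zero integer. Hence $80X^2-|M|\le324X|M|$, and
$X<5|M|$. But $X\ge h\sqrt{|n|}(E-1/E)/2>39h|n|>19|M|$. This contradiction
completes the induction and proves Proposition~\ref{prop:large}. \qed

\section{Proofs of the Theorems}\label{sect:proofs}

By Proposition~\ref{prop:large}, each side contains at most one large index. If
$N_\alpha>0$ or $-N_\alpha$ is a square, then the large indices give at most one
value of $y_k$ in total. We use these facts throughout this section.

\subsection{Proof of Theorem~\ref{thm:large}}

We have $E_k\ge y_k\sqrt{d/|N_\alpha|}$. So, by \eqref{eq:n}, every square
satisfying the inequality in the theorem has a large index. \qed

\subsection{Proof of Theorem~\ref{thm:all}}

Put $\tau_k=\log\bigl(E_k\sqrt{5/2}\bigr)>0$ and $\Lambda=\max(\Lambda_0,\log2)$.
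Since $D\ge5$, Lemma~\ref{lem:gap} gives
\begin{align}
|\langle\bs_i,\bs_j\rangle|&<\tau_i+\tau_j&&\text{if $i\ne j$,}\label{eq:tau2}\\
\langle\bs_i,\bs_j\rangle&<\tau_j-3\tau_i&&\text{if $i,j$ lie on the same side and $\tau_i<\tau_j$.}\label{eq:tau1}
\end{align}

\begin{lemma}\label{lem:count}
For every integer $H\ge0$, each side contains at most $2^{H+1}+1$ small indices
$k$ with $\tau_k>2^{-H}\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $m\ge2$ indices on one side satisfy $\Theta<\tau_k\le2\Theta$. By
\eqref{eq:tau1}, the inner product of any two of their vectors is less than
$-\Theta$. Summing over these indices,
\[
0\le\Bigl\|\sum_k\bs_k\Bigr\|^2<m\Lambda-m(m-1)\Theta .
\]
For $\Theta=2^{-\ell}\Lambda$, this gives $m\le2^\ell$. Taking
$\ell=1,\dots,H$, we find that at most $2^{H+1}-2$ indices on one side satisfy
$2^{-H}\Lambda<\tau_k\le\Lambda$.

Since $\langle\bs_i,\bs_j\rangle\ge-\Lambda$, \eqref{eq:tau1} also gives
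$\tau_j>3\tau_i-\Lambda$. So the first four values of $\tau_k$ above $\Lambda$ on
one side exceed $\Lambda$, $2\Lambda$, $5\Lambda$ and $14\Lambda$. The fourth index
satisfies
\[
E_k>e^{14\Lambda}/1.6\ge2560e^{2\Lambda}\ge160n^2,
\]
so it is large. Hence at most three small indices on one side have
$\tau_k>\Lambda$.
\end{proof}

(a) On each side, the $\tau_k$ are at least $2\log\varepsilon$ apart. Also
$\Lambda\le2\kappa\log\varepsilon$, by \eqref{eq:n} and $\varepsilon^2>2$. Choose
$H$ with $2^H\le\sqrt\kappa<2^{H+1}$. The number of small indices on each side is
then at most
\[
(2^{-H}\kappa+1)+(2^{H+1}+1)\le3\sqrt\kappa+2 .
\]
Adding the large indices proves part~(a).

(b) Suppose first that $\Lambda_0=0$. Then each side has at most one index with
$\tau_k\le\Lambda=\log2$. Lemma~\ref{lem:count} with $H=0$ gives
$S\le2(1+3+1)=10$.

Otherwise, $\Lambda=\Lambda_0$ and $\omega\ge1$. Put $\mu=\omega^{-2/3}/\sqrt2$ and
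choose $H$ with $2/\mu\le2^H<4/\mu$. Let $m$ be the number of $k\in\cK$ with
$\tau_k\le2^{-H}\Lambda$, and let $\Gamma$ be the Gram matrix of the corresponding
unit vectors $\bs_k/\sqrt\Lambda$.

The rank of $\Gamma$ is at most $\omega(n)\le\omega$. By \eqref{eq:tau2}, its
off-diagonal entries have absolute value at most $\mu$. The Cauchy--Schwarz
inequality, applied to its eigenvalues, gives
\[
m^2=(\Tr\Gamma)^2\le\omega\Tr(\Gamma^2)\le\omega(m+m^2\mu^2).
\]
So $m\le\omega/(1-\omega^{-1/3}/2)\le\omega+\omega^{2/3}$. By
Lemma~\ref{lem:count}, the number of other indices is at most
\[
2(2^{H+1}+2)<16/\mu+4<23\omega^{2/3}+4 .
\]
Part~(b) follows. \qed

\subsection{Proof of Theorem~\ref{thm:small}}

(a) Replacing $(a,d,u)$ by $(au,du^2,1)$ multiplies $N_\alpha$ by $u^2$ and does not
change $\varepsilon$ or the $y_k$. So we may assume that $u=1$.

Let $i$ and $j$ be linked, with $b^2<y_i<y_j$. It suffices to show that $j$ is
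large. For then any set of pairwise linked indices gives at most two distinct
squares greater than $b^2$.

Put $z_k=y_k\sqrt{d/|N_\alpha|}=(E_k+1/E_k)/2\ge1$ and $T=z_0z_i$. By
\eqref{eq:minor}, we have $4|n|T/D=W_{i0}^2\ge|n|$. So $T\ge d/4$.

If $b=1$, then $z_i\ge4z_0$. If $b\ge2$, then $z_i^2>T\ge2b^5$. In both cases,
\[
T\ge\max(4b^4,2b^5)\qquad\text{and}\qquad z_i\ge4 .
\]
The last inequality implies that $E_i>1.96z_i$. By \eqref{eq:n}, we also have
\[
D/|n|\ge z_0^2/b^4\qquad\text{and}\qquad |n|\le db^4/z_0^2\le4Tb^4/z_0 .
\]
The first inequality in \eqref{eq:gap} gives $E_j/E_i>0.96T^2/b^4>15$. The second
then gives
\[
E_j>\frac{3z_0^2E_i^3}{b^4}>\frac{22T^3}{z_0b^4}\ge\frac{5.5T^2}{b^8}|n|
\ge\max(88,22b^2)|n| .
\]
Since $\sqrt{|n|/D}\le b^2$, the index $j$ is large.

(b) Here $|n|$ is a power of an odd prime, possibly $1$. So we may regard each
$\bs_k$ as one of the real numbers $\pm\sqrt{\log|n|}$. It suffices to show that
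each side contains at most two small indices. Let $i$, $j$, $k$ lie on one side,
with $E_i<E_j<E_k$.

If $\bs_i=\bs_j$, then \eqref{eq:one-sided} gives $E_j>14|n|$. Applying it again,
$E_k>14E_j^3/|n|>14^4n^2$.

Otherwise, $\bs_i+\bs_j=0$. Adding \eqref{eq:one-sided} for the pairs $(i,k)$ and
$(j,k)$ gives $E_k>(D/2)(E_iE_j)^{3/2}$. By \eqref{eq:two-sided}, we have
$E_iE_j>D|n|/9$. As $D\ge29$, it follows that
\[
E_k>D^{5/2}|n|^{3/2}/54>80|n|^{3/2}.
\]
In both cases, $k$ is large. \qed

\subsection{Proof of Theorem~\ref{thm:b}}

Again we may assume that $u=1$. By Theorem~\ref{thm:small}(a), we may also assume
that $b\ge2$ and $d<8b^5$. Then $|N_\alpha|<db^4<b^{12}$ and
$\varepsilon^2<d+2<b^9$.

Put $L=\log b/\log\varepsilon$. The inequalities above give $L>2/9$ and
$\kappa\le6L$. Hence $1<2.13\sqrt L$ and $6\sqrt\kappa<14.7\sqrt L$. So
\[
6\sqrt\kappa+5<3+19\sqrt L\qquad\text{and}\qquad 6\sqrt\kappa+6<5+17\sqrt L .
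\]
The result now follows from Theorem~\ref{thm:all}(a). \qed

\section{Examples}\label{sect:egs}

\subsection{An example for Proposition~\ref{prop:sign}}

Take $(a,b,d,t,u)=(1,3,2,2,2)$ from \cite[Table~1]{V1}. Here $D=8$ and
$n=N_\alpha=-7\cdot23$. Four squares and their signs are as follows.
\[
\begin{array}{c|cccc}
k&0&3&-1&-5\\ \hline
\sqrt{y_k}&3&31&5&167\\
(W_{k0},P_{k0})&(9,9)&(93,68)&(15,8)&(501,340)\\
(s_k(7),s_k(23))&(+,+)&(-,-)&(+,-)&(+,+)
\end{array}
\]
The indices $-1$ and $-5$ agree at $7$ and differ at $23$. For this pair,
$(W,P)=(835,821)$, and indeed $W-P=2\cdot7$ and $W+P=72\cdot23$.

\subsection{The limit of the counting argument}

Let $\tau_k=2k\log\varepsilon$ for $1\le k\le m$, and let
$\Lambda\ge2m(m+1)\log\varepsilon$. Consider the matrix with diagonal entries
$\Lambda$ and off-diagonal entries $-2\min(\tau_i,\tau_j)$. It is diagonally
dominant, so it is a Gram matrix, and it satisfies \eqref{eq:tau2} and
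\eqref{eq:tau1}. Hence these two inequalities alone cannot improve the order
$\sqrt\kappa$ in Theorem~\ref{thm:all}(a).

\end{document}
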